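\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Hk}{\mathcal{H}}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\title{The Rank Threshold of Linear Moment Matrix Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Lindberg and Kileel showed that moment matrix extension decomposes a generic tensor in $S^4\C^{n+1}$ of rank at most $2n+1$ with one linear system and an eigendecomposition. They made a two-part conjecture that would raise this rank to about $0.4326\,n^2$. We determine the true threshold: the linear system has a unique solution precisely up to rank
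\[
\Big(\tfrac13+\tfrac{\sqrt{10}}{30}\Big)n^2+O(n^{9/5})\approx 0.4387\,n^2 .
\]
We also find the sharp leading term of the threshold in every even order. The first part of the conjecture says that a distinguished subsystem already suffices whenever it has enough equations. We prove this outside a window of vanishing relative width at the conjectured endpoint, and we prove the second part in full. Finally, for every $n$, the linear system suffices up to rank $n+1+\lfloor 3n^2/8\rfloor$.
\end{abstract}

\section{Introduction}

The moments of degree at most $2k$ of a weighted set of points $\z_1,\dots,\z_r\in\C^n$ form a symmetric tensor
\begin{equation}\label{eq:phi}
\phi=\sum_{i=1}^r\lambda_i\,(1,\z_i)^{\otimes 2k}\in S^{2k}\C^{n+1},\qquad \lambda_i\ne0 .
\end{equation}
Recovering the points and weights from $\phi$ is the symmetric CP, or Waring, decomposition problem. Computing tensor rank is NP-hard \cite{HiL}, so one asks for which $r$ a \emph{generic} tensor \eqref{eq:phi} can be decomposed with polynomially many linear algebra operations.

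Simultaneous diagonalization \cite{LRA} succeeds for $r\le\binom{n+k-1}{k-1}$. The algorithm of Brachat, Comon, Mourrain and Tsigaridas \cite{BCMT} goes further by solving polynomial equations for missing moments. Shi, Lindberg and Kileel \cite{SLK} observed that many of these equations are linear, and called $(n,r)$ an \emph{efficient format} when the linear ones generically determine the unknowns. Their main theorem on generic tensors \cite[Theorem 4.17]{SLK} says that in order four this happens for $n\ge3$ and $r\le 2n+1$.

\subsection{Our contributions}

We show that in each order $2k\ge4$ the efficient formats are exactly those with $r\le r_k^*(n)$, for a threshold satisfying
\begin{equation}\label{eq:main}
r_k^*(n)=(1-p_k)\binom{n+k}{k}+O\big(n^{k-\frac1{2k+1}}\big),\qquad
p_k=\frac{1-\sqrt{1-2(k+1)\big/\binom{2k+1}{k}}}{k+1}
\end{equation}
(Theorem \ref{thm:threshold}). Here $\binom{n+k}{k}$ is the size of the middle catalecticant matrix. The fraction $1-p_k$ is about $0.877$, $0.970$ and $0.992$ in orders $4$, $6$ and $8$. In order four the leading coefficient is $0.4387\ldots$, which exceeds the value $0.4326\ldots$ that Conjecture 1 of \cite{SLK} would give. In particular, the conditional Theorem 4.19 of \cite{SLK} holds unconditionally. A short argument also gives $r_2^*(n)\ge n+1+\lfloor3n^2/8\rfloor$ for every $n$ (Theorem \ref{thm:alln}).

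We then turn to the conjecture itself, restated as Conjecture \ref{conj} below. Its second part is Corollary \ref{cor:mono}. Its first part concerns a smaller linear system indexed by an integer $c$, which can have enough equations only if $c<t^*n$, where $t^*=0.63297\ldots$. We prove that this system has full column rank for all large $n$ and all $c\le t^*n-n^{1-\kappa}$, where $\kappa>0$ is an absolute constant (Theorem \ref{thm:very}). We do not settle the remaining $O(n^{1-\kappa})$ values of $c$, nor the lower order terms in \eqref{eq:main}.

\subsection{Related work}

In order four, the best published polynomial-time guarantee for generic symmetric tensors that we know of comes from the FOOBI algorithm \cite{FOOBI} as analyzed by Johnston, Lovitz and Vijayaraghavan \cite{JLV}. As recorded in \cite{SLK}, its leading coefficient is $1/6$, and Dastidar, Weicht and Wein \cite{DWW} conjecture that the algorithm reaches $1/\sqrt6\approx0.408$. Other approaches include sum-of-squares methods for random or smoothed components \cite{MSS} and subexponential-time methods for higher ranks \cite{Beyond}.

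Our analysis concerns the ideal generated by the forms of least degree through generic points, restricted to a hyperplane. Gesmundo, Kayser and Telen \cite{GKT} conjecture the Hilbert functions of such \emph{chopped ideals} and relate them to tensor decomposition. Their prediction is modeled on Fr\"oberg's conjecture for generic forms \cite{Fro}, which for forms of degree $k$ in many variables was proved through degree $2k-1$ in \cite{BDL}. We need degree $2k+1$. Moreover, our forms are far from generic: in order four they depend on $O(n^3)$ parameters, inside a Grassmannian whose dimension has order $n^4$.

The number $p_k$ is an instance of Shearer's bound for the Lov\'asz local lemma \cite{She}. He, Li, Sun and Zhang \cite{HLSZ} proved that this bound is tight for subspaces of a tensor product, as conjectured in \cite{SMLM}. Lemma \ref{lem:shearer} adapts their argument of splitting one tensor factor to a restricted class of subspaces. We also use two classical devices: the lifting of monomial ideals to points \cite{Har}, and the fact that tangent vectors to a Segre variety are limits of secants \cite{Lan}. The main new ingredients are Theorem \ref{thm:kernel}, Lemma \ref{lem:points} and Proposition \ref{prop:five}.

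\subsection{Paper outline}

Section \ref{sec:prelim} recalls the linear system and the conjecture. Section \ref{sec:kernel} computes the kernel of the system and gives bounds valid for all $n$. Section \ref{sec:even} proves \eqref{eq:main}. Section \ref{sec:four} treats the smaller system in order four; one calculation is left to the Appendix.

\section{Preliminaries}\label{sec:prelim}

Fix $k\ge2$; implied constants may depend on $k$. Let $R=\C[x_1,\dots,x_n]$. Write $R_j$ for its forms of degree $j$, $R_{\le j}$ for its polynomials of degree at most $j$, and $N_j=\dim R_j=\binom{n+j-1}{j}$. A product of subspaces of $R$ means the span of the products of their elements. \emph{Generic} means outside a proper Zariski closed set. As in \cite{SLK}, linear systems and eigendecompositions are computed exactly.

For a subspace $F\subseteq R_{\le k}$, let $\overline F\subseteq R_k$ be the space of degree $k$ parts of its elements. For a set $\Z$ of $r$ points in $\C^n$ put
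\[
F_\Z=\{f\in R_{\le k}: f|_\Z=0\},\qquad Q_\Z=\overline{F_\Z}.
\]
We call $\Z$ \emph{independent} if $F_\Z$ has codimension $r$. A generic $\Z$ is independent when $r\le\binom{n+k}{k}$.

\subsection{The linear system}\label{sec:system}

Let $\binom{n+k-1}{k-1}<r\le\binom{n+k}{k}$, and let $\phi$ be as in \eqref{eq:phi} with $\Z$ generic. Its entries are $\phi_\gamma=\sum_i\lambda_i\z_i^\gamma$ for $|\gamma|\le2k$. Choose a set $B$ of $r$ monomials, consisting of all monomials of degree less than $k$ and a set $B_k$ of monomials of degree $k$, such that $\Z_B=(\z_i^\alpha)_{i\le r,\,x^\alpha\in B}$ is invertible. Such a set can be computed from $\phi$ \cite[Proposition 4.2]{SLK}.

The Hankel matrix has entries $\Hk_{\alpha,\beta}=\phi_{\alpha+\beta}$ if $|\alpha+\beta|\le2k$, and unknown entries $y_{\alpha+\beta}$ otherwise. With $\Lambda=\operatorname{diag}(\lambda_i)$, the submatrix $\Hk_{B,B}=\Z_B^\top\Lambda\Z_B$ is invertible. The linear equations of \cite{SLK} are
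\begin{equation}\label{eq:system}
\det\Hk_{B\cup\{x^\alpha x_i\},\,B\cup\{x^\beta x_j\}}=\det\Hk_{B\cup\{x^\alpha x_j\},\,B\cup\{x^\beta x_i\}}
\qquad(x^\alpha\in B_k,\ |\beta|=k-1,\ i\neq j),
\end{equation}
where an appended column may repeat a column of $B$. Their unknowns are indexed by the set $Y$ of monomials $x^{\alpha+\alpha'}x_i$ with $x^\alpha,x^{\alpha'}\in B_k$. Let $\A$ be the coefficient matrix. It has $O(n^{2k+1})$ rows and columns.

The true moments $y_\gamma=\sum_i\lambda_i\z_i^\gamma$ solve \eqref{eq:system}. If $\A$ has full column rank, we can therefore compute the matrices
\begin{equation}\label{eq:mult}
\Hk_{B,x_jB}\,\Hk_{B,B}^{-1}=\Z_B^\top\operatorname{diag}(\z_{1,j},\dots,\z_{r,j})\,\Z_B^{-\top}.
\end{equation}
Their joint eigenvalues are the points, and the weights follow by linear algebra.

\begin{definition}
The format $(n,r)$ is \emph{efficient} in order $2k$ if $\A$ has full column rank for generic $\Z$. Formats with $r\le\binom{n+k-1}{k-1}$ have no unknowns and also count as efficient.
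\end{definition}

Theorem \ref{thm:kernel} will show that the choice of $B$ does not matter.

\subsection{The conjecture}

Let $k=2$, $1\le c\le n$ and $d=n-c$. Put $C=\langle x_1,\dots,x_c\rangle$ and $D=\langle x_{c+1},\dots,x_n\rangle$. If $U$ is spanned by monomials, let $U^{(a)}$ be the span of those with at least $a$ factors in $C$, counted with multiplicity. Consider the rank
\[
r(n,c)=\sum_{j=0}^c(n-j+1)=\binom{c+2}2+(c+1)d=\binom{n+2}2-\binom{d+1}2 ,
\]
and let $B_2$ be the monomial basis of $R_2^{(1)}$. Then $Y$ is the monomial basis of $R_5^{(2)}$. By \cite[Lemma 4.7]{SLK}, the system \eqref{eq:system} contains the set $E_1$ of equations
\[
\det\Hk_{B\cup\{x^\eta\},\,B\cup\{x^\theta\}}=0\qquad(x^\eta\in R_3^{(2)},\ x^\theta\in D^2).
\]
Let $\A^1$ be their coefficient matrix. The format $(n,r(n,c))$ is \emph{very efficient} if $\A^1$ generically has full column rank. Very efficient formats are efficient.

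\begin{conjecture}[{\cite[Conjecture 1]{SLK}}]\label{conj}
(1) If $|E_1|\ge|Y|$, then $(n,r(n,c))$ is very efficient. (2) If $(n,r(n,c))$ is very efficient, then $(n,r)$ is efficient for all $r\le r(n,c)$.
\end{conjecture}

The counts in \cite[Theorem 4.8]{SLK} simplify to
\begin{equation}\label{eq:count}
|E_1|-|Y|=\frac{c(c+1)}{120}\Big(20(d^3-d)-(c+2)(c+3)(5d+c+4)\Big).
\end{equation}
Let $u^*\in(0.579,0.58)$ be the positive root of $20u^3=5u+1$, and put $t^*=1/(1+u^*)=0.63297\ldots$. By \eqref{eq:count},
\begin{equation}\label{eq:necessary}
|E_1|\ge|Y|\quad\Longrightarrow\quad d>u^*(c+2)\quad\Longrightarrow\quad c<t^*n .
\end{equation}

\section{The kernel of the linear system}\label{sec:kernel}

\subsection{Key constructions}

We first remove the dependence on $B$. This lets us specialize to configurations for which $\Z_B$ is singular.

\begin{theorem}\label{thm:kernel}
In the setting of Section \ref{sec:system}, $\ker\A\cong(R_{2k+1}/R_{k+1}Q_\Z)^*$. Hence $\A$ has full column rank if and only if $R_{k+1}Q_\Z=R_{2k+1}$. For $k=2$ and $r=r(n,c)$, the matrix $\A^1$ has full column rank if and only if $R_3^{(2)}Q_\Z=R_5^{(2)}$.
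\end{theorem}

\begin{proof}
Let $W=\langle B_k\rangle$. We have $R_{\le k}=\langle B\rangle\oplus F_\Z$, and so $R_k=W\oplus Q_\Z$. Let $\tilde\pi:R_{\le k}\to\langle B\rangle$ and $\pi:R_k\to W$ be the corresponding projections. For $|\theta|=k$, the vector $\Hk_{B,B}^{-1}\Hk_{B,\theta}=\Z_B^{-1}(\z_i^\theta)_i$ lists the coefficients of $\tilde\pi(x^\theta)$. For $|\eta|=k+1$, the Schur complement formula then gives
\[
\det\Hk_{B\cup\{x^\eta\},\,B\cup\{x^\theta\}}=\det\Hk_{B,B}\cdot\mathcal L\big(x^\eta(x^\theta-\tilde\pi(x^\theta))\big),
\]
where the linear map $\mathcal L$ sends $x^\gamma$ to $\phi_\gamma$ or $y_\gamma$ according to its degree. Up to the factor $\det\Hk_{B,B}$, the coefficients of the unknowns are thus the coefficients of the form $x^\eta(x^\theta-\pi(x^\theta))$. The forms $x^\theta-\pi(x^\theta)$ with $x^\theta\notin B_k$ are a basis of $Q_\Z$, which proves the claim on $\A^1$.

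Taking differences, we see that $\ker\A$ consists of the functionals $\psi$ on $\langle Y\rangle=R_1W^2$ such that
\begin{equation}\label{eq:swap}
\psi\big(l\,\pi(l'g)\,w\big)=\psi\big(l'\,\pi(lg)\,w\big)\qquad(l,l'\in R_1,\ g\in R_{k-1},\ w\in W).
\end{equation}
A functional on $R_{2k+1}$ that kills $R_{k+1}Q_\Z$ restricts to a solution of \eqref{eq:swap}. This restriction is injective, because $R_{2k+1}=R_1W^2+R_{k+1}Q_\Z$.

Conversely, let $\psi$ satisfy \eqref{eq:swap}, and consider the multilinear form
\[
(l_0,\dots,l_{2k})\longmapsto\psi\big(l_0\,\pi(l_1\cdots l_k)\,\pi(l_{k+1}\cdots l_{2k})\big)
\]
on $R_1$. By \eqref{eq:swap} it is invariant under exchanging $l_0$ with any $l_i$, so it is symmetric. It therefore defines a functional on $R_{2k+1}$, whose value at $lgg'$ is $\psi(l\,\pi(g)\pi(g'))$ for $l\in R_1$ and $g,g'\in R_k$. This functional extends $\psi$ and kills $R_{k+1}Q_\Z$.
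\end{proof}

Let $\mathcal P_r$ be the closure of $\{F_\Z:\Z\text{ independent},\ |\Z|=r\}$ in the Grassmannian of codimension $r$ subspaces of $R_{\le k}$. It is irreducible, being the closure of the image of an open subset of $(\C^n)^r$.

\begin{lemma}\label{lem:special}
Let $U\subseteq R_j$ and $U'\subseteq UR_k$ be subspaces. If $U\overline F+U'=UR_k$ for some $F\in\mathcal P_{r'}$, then $UQ_\Z+U'=UR_k$ for generic $\Z$ of any size $r\le r'$.
\end{lemma}

\begin{proof}
Surjectivity of $(U\otimes F)\oplus U'\to UR_k$ is an open condition on $F$. So it holds for $F_{\Z'}$ with $\Z'$ generic of size $r'$. The first $r$ points of $\Z'$ form a generic set $\Z$, and $Q_\Z\supseteq Q_{\Z'}$.
\end{proof}

The two criteria of Theorem \ref{thm:kernel} are the cases $U=R_{k+1}$ and $U=R_3^{(2)}$, with $U'=0$. The first gives the following.

\begin{corollary}\label{cor:mono}
There is an integer $r_k^*(n)$ such that $(n,r)$ is efficient in order $2k$ if and only if $r\le r_k^*(n)$. In particular, Conjecture \ref{conj}(2) holds.
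\end{corollary}

\subsection{Warm-up: monomial configurations}

\begin{lemma}\label{lem:monomial}
If $Q\subseteq R_k$ is spanned by $q$ monomials, then $Q=Q_\Z$ for an independent set $\Z$ of size $\binom{n+k}k-q$.
\end{lemma}

\begin{proof}
Let $\Z=\{\alpha\in\mathbb Z_{\ge0}^n:|\alpha|\le k,\ x^\alpha\notin Q\}$ and $f_\gamma=\prod_ix_i(x_i-1)\cdots(x_i-\gamma_i+1)$. For $\alpha\in\mathbb Z^n_{\ge0}$, we have $f_\gamma(\alpha)\ne0$ exactly when $\alpha\ge\gamma$ coordinatewise. So $(f_\gamma(\alpha))_{\gamma,\alpha\in\Z}$ is triangular and invertible, and the $f_\gamma$ with $x^\gamma\in Q$ form a basis of $F_\Z$.
\end{proof}

\begin{theorem}\label{thm:alln}
Let $k=2$ and $n\ge1$.
\begin{enumerate}[(1)]
\item The format $(n,r)$ is efficient for $r\le n+1+\lfloor3n^2/8\rfloor$.
\item The format $(n,r(n,c))$ is very efficient if $r(n,c)\le n+1+\lfloor n^2/4\rfloor$, and in particular if $c\le n/4$.
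\end{enumerate}
\end{theorem}

\begin{proof}
(1) Divide the variables into four classes as evenly as possible. Let $Q$ be spanned by the quadratic monomials, squares included, whose factors lie in one class. Exactly $\lfloor3n^2/8\rfloor$ quadratic monomials are left out. Among five factors two share a class, so $R_3Q=R_5$. Apply Lemmas \ref{lem:monomial} and \ref{lem:special} and Theorem \ref{thm:kernel}.

(2) The number $r(n,c)-n-1=cn-\binom c2$ lies between $cn/2$ and $cn$. So the hypothesis holds if $c\le n/4$, and it forces $c\le n/2$. Define $Q$ as before with two classes, the first containing $x_1,\dots,x_c$. Now $\lfloor n^2/4\rfloor$ monomials are left out.

Take a monomial in $R_5^{(2)}$. If two of its factors in $D$ share a class, select them. Otherwise, if it has two factors in $D$, select the one in the first class and a factor in $C$. In the remaining case it has at least four factors in $C$, and we select two of them. The selected product lies in $Q$ and its cofactor lies in $R_3^{(2)}$. Hence $R_3^{(2)}Q=R_5^{(2)}$, and we conclude as in (1).
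\end{proof}

\section{Even order tensors}\label{sec:even}

The number $p_k$ in \eqref{eq:main} is the smaller root of
\[
f_k(p)=1-\binom{2k+1}kp+\frac{k+1}2\binom{2k+1}kp^2 .
\]
Since $\binom{2k+1}k>2(k+1)$, this root is simple and lies in $(0,\frac1{k+1})$.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $(n,r)$ be efficient and $q=\binom{n+k}k-r$. If $nq\le N_{k+1}$, then
\begin{equation}\label{eq:chi}
N_{2k+1}-qN_{k+1}+n\binom q2\le0 .
\end{equation}
Consequently $r_k^*(n)\le(1-p_k)\binom{n+k}k+O(n^{k-1})$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:kernel}, some $q$ forms of degree $k$ generate $R_{2k+1}$. Hence so do generic forms $g_1,\dots,g_q$. Hochster and Laksov \cite{HoL} proved that for generic forms of degree $k\ge2$ the products $x_ig_a$ span a space of dimension $\min(nq,N_{k+1})$. Here they are therefore linearly independent.

Each skew-symmetric $q\times q$ matrix $(l_{ab})$ of linear forms gives an element $(\sum_bl_{ab}g_b)_a$ in the kernel of the surjection $R_{k+1}^q\to R_{2k+1}$, $(h_a)\mapsto\sum_a h_ag_a$. By the independence just noted, this element is zero only if the matrix is zero. This proves \eqref{eq:chi}.

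Write $q=pN_k$ and suppose $p\le p_k$. Then $nq\le N_k(n+k)/(k+1)=N_{k+1}$, and dividing \eqref{eq:chi} by $N_{2k+1}$ gives $f_k(p)\le O(1/n)$. By convexity $f_k(p)\ge|f_k'(p_k)|(p_k-p)$, so $p\ge p_k-O(1/n)$.
\end{proof}

\begin{remark}\label{rem:small}
For $k=2$ and $n=2,\dots,17$, the least $q$ satisfying \eqref{eq:chi} is
\[
2,3,4,6,7,8,9,11,13,14,16,18,21,23,25,28 .
\]
These values give exactly the ranks certified by computer in \cite[Table 2]{SLK}, so the bound is attained in all those cases.
\end{remark}

\subsection{A multilinear problem}

A \emph{block} is the span of a set of variables, and different blocks use disjoint sets. For blocks $X_i$ and a set $S$ of indices, write $X_S=\prod_{i\in S}X_i\cong\bigotimes_{i\in S}X_i$.

\begin{definition}
A subspace of $X_S$ is \emph{admissible} if it is a limit, in the Grassmannian, of subspaces cut out by product functionals $\bigotimes_{i\in S}a_i$ with $a_i\in X_i^*$.
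\end{definition}

We use three elementary facts.
\begin{enumerate}[(A1)]
\item The admissible subspaces of codimension $h$ form an irreducible variety, whose generic member is cut out by $h$ independent product functionals. Indeed, this variety is the closure of the image of an open subset of $(\prod_iX_i^*)^h$.
\item Subspaces spanned by monomials, in any bases of the blocks, are admissible. If a block is written as $X_v=\bigoplus_aX_v^a$, then a direct sum of admissible subspaces of the spaces $X_v^aX_{S\setminus v}$ is admissible.
\item An admissible subspace lies in an admissible subspace of each smaller codimension: omit functionals and pass to a convergent subsequence.
\end{enumerate}

Our conditions will say that a sum of products $U_eQ_e$, possibly together with a fixed subspace, fills a fixed ambient space. Here the $U_e$ are fixed, and the $Q_e$ are admissible with bounded dimensions. By (A3) we may take these dimensions as large as allowed, and the condition is then open. By (A1), \emph{finitely many such conditions that can be met separately are all met by a generic choice}.

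We apply this by \emph{splitting} a block as $X_v=\bigoplus_aX_v^a$ and taking each $Q_e$ that involves $X_v$ to be a direct sum as in (A2). If the fixed spaces decompose accordingly, there is one condition for each $a$. The dimensions of the $Q_e$ that involve $X_v$ must be shared among the summands. Every other $Q_e$ may be chosen afresh for each summand.

Let $(S_e)$ be a finite family of nonempty subsets of a finite set $V$, with repetitions allowed and with weights $p_e\ge0$. For a subfamily $\mathcal T$ put
\[
I(\mathcal T)=\sum_{\mathcal U}\prod_{e\in\mathcal U}(-p_e),
\]
where $\mathcal U$ runs over the subfamilies of $\mathcal T$ whose sets are pairwise disjoint.

\begin{lemma}\label{lem:shearer}
Suppose $I(\mathcal T)\le0$ for some $\mathcal T$. Then there is a constant $\Gamma$ with the following property. For every $K$ and blocks $X_i$ $(i\in V)$ of dimension $K$, there are admissible $Q_e\subseteq X_{S_e}$ with
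\[
\dim Q_e\le(p_e+\Gamma/K)K^{|S_e|}\qquad\text{and}\qquad\sum_eQ_eX_{V\setminus S_e}=X_V .
\]
\end{lemma}

\begin{proof}
We induct on $|V|$. Since $I(\varnothing)=1$, the case $V=\varnothing$ is vacuous. Take $\mathcal T$ minimal with $I(\mathcal T)\le0$, and put $Q_e=0$ for $e\notin\mathcal T$. Choose $v$ in one of the sets of $\mathcal T$, and let $\mathcal T_0\subsetneq\mathcal T$ consist of the sets avoiding $v$. For $e\in\mathcal T\setminus\mathcal T_0$, let $\mathcal T_e\subseteq\mathcal T_0$ consist of the sets disjoint from $S_e$. Then
\[
I(\mathcal T)=I(\mathcal T_0)-\sum_{e\in\mathcal T\setminus\mathcal T_0}p_eI(\mathcal T_e).
\]
By minimality, $I(\mathcal T_0)$ and all $I(\mathcal T_e)$ are positive. With $\ell_e=I(\mathcal T_0)/I(\mathcal T_e)$ we get $\sum_ep_e/\ell_e\ge1$. So we can split $X_v=\bigoplus_eX_v^e$ with $\dim X_v^e\le Kp_e/\ell_e+1$. We take $Q_e=X_v^eL_e$ for an admissible $L_e\subseteq X_{S_e\setminus v}$. The condition on the summand $X_v^e$ is then
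\[
L_eX_{V\setminus S_e}+\sum_{f\in\mathcal T_0}Q_fX_{V\setminus(S_f\cup v)}=X_{V\setminus v}.
\]
If $S_e=\{v\}$, then $\ell_e=1$ and we take $L_e=\C$. Otherwise adjoin the set $S_e\setminus v$ to $\mathcal T_0$, with weight $\ell_e$. The resulting family on $V\setminus v$ has $I=I(\mathcal T_0)-\ell_eI(\mathcal T_e)=0$, so induction supplies $L_e$ and the $Q_f$. In both cases
\[
\dim Q_e\le(Kp_e/\ell_e+1)(\ell_e+O(1/K))K^{|S_e|-1}=(p_e+O(1/K))K^{|S_e|}.\qedhere
\]
\end{proof}

\subsection{From blocks to points}

We now realize such subspaces by limits of point sets. Each product functional becomes a cluster of points, and an auxiliary variable keeps that cluster apart from the others. Taking many copies of every variable makes the number of auxiliary variables negligible.

Let $X_i=X_i^0\otimes\C^s$ for $i=1,\dots,m$, and let $X=\bigoplus_iX_i$. For each $k$-subset $S$ of $\{1,\dots,m\}$, let $Q_S\subseteq X_S^0$ have codimension $h$. Put $M=\binom mkh$, and let $S_1,\dots,S_M$ list each $k$-subset $h$ times. Let $L_{M+1},\dots,L_{M'}$ be arbitrary subspaces of $X$. In $R=\C[X,w_1,\dots,w_{M'}]$, let $\mathfrak a$ be the ideal generated by
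\begin{enumerate}[(i)]
\item all products $w_\beta w_{\beta'}$, squares included, and all $X_iX_i$;
\item $w_\beta X_j$ for $\beta\le M$ and $j\notin S_\beta$, and $w_\beta L_\beta$ for $\beta>M$;
\item the spaces $Q_S\otimes(\C^s)^{\otimes k}\subseteq X_S$.
\end{enumerate}

\begin{lemma}\label{lem:points}
If each $Q_S$ is cut out by $h$ product functionals, then $\mathfrak a_k\subseteq\overline F$ for some $F\in\mathcal P_r$, where
\[
r=M(s+1)^k+\sum_{\beta>M}\big(1+\dim X/L_\beta\big).
\]
\end{lemma}

\begin{proof}
Index the product functionals by $\beta\le M$, as $a_\beta=\bigotimes_{i\in S_\beta}a_{\beta,i}$. Let $J_\beta\subseteq\C[X]$ be the ideal generated by $X_j$ for $j\notin S_\beta$, and by $(\ker a_{\beta,i})\otimes\C^s$ and $X_iX_i$ for $i\in S_\beta$. Then $\C[X]/J_\beta\cong(\C\oplus\C^s)^{\otimes k}$. For $\beta>M$ let $J_\beta=(L_\beta)+(X)^2$. Each $J_\beta$ is a monomial ideal in a suitable basis of $X$, and contains all forms of degree greater than $k$.

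Write $e_\beta$ for the $\beta$th unit vector in the $w$-coordinates, and consider the ring homomorphism
\[
\rho:R\to\prod_{\beta\le M'}\C[X]/J_\beta,\qquad f\mapsto\big(f|_{w=e_\beta}\big)_\beta .
\]
Its target has dimension $r$. We claim that $R_{\le k}$ already maps onto it. For $g\in\C[X]$ of degree less than $k$, the polynomial $w_\beta g$ maps to $g$ in the factor $\beta$ and to zero elsewhere. In degree $k$, the space $X_S$ maps to the factor $\beta$ by $a_\beta\otimes\mathrm{id}$ if $\beta\le M$ and $S_\beta=S$, and by zero otherwise. The $h$ functionals belonging to $S$ are independent, so the claim follows.

Thus $F=R_{\le k}\cap\ker\rho$ has codimension $r$. The ideal $\ker\rho$ contains all the listed generators of $\mathfrak a$, except that $w_\beta^2$ is replaced by $w_\beta^2-w_\beta$. Hence $\mathfrak a_k\subseteq\overline F$.

It remains to show that $F\in\mathcal P_r$. For each $\beta$ use coordinates in which $J_\beta$ is monomial. Then $F$ is cut out by the $r$ independent functionals $f\mapsto\partial^\alpha f(0,e_\beta)$ with $x^\alpha\notin J_\beta$. Each is the limit, as $t\to0$, of the corresponding forward difference quotient with step $t$. These quotients use only the values of $f$ on the $r$ points
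\[
\Z_t=\{(t\alpha,e_\beta):\beta\le M',\ x^\alpha\notin J_\beta\}.
\]
So $\Z_t$ is independent for small $t\ne0$, and $F_{\Z_t}\to F$.
\end{proof}

\subsection{The threshold}

\begin{theorem}\label{thm:threshold}
For every $k\ge2$,
\[
r_k^*(n)=(1-p_k)\binom{n+k}k+O\big(n^{k-\frac1{2k+1}}\big).
\]
In particular $r_2^*(n)=\big(\frac13+\frac{\sqrt{10}}{30}\big)n^2+O(n^{9/5})$. A generic tensor in $S^{2k}\C^{n+1}$ of rank at most $r_k^*(n)$ is decomposed by moment matrix extension with polynomially many linear algebra operations, and full column rank of $\A$ certifies that the decomposition is unique.
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{prop:upper}. For the lower bound let $n$ be large, put $m=K=\lfloor n^{1/(2k+1)}\rfloor$, and let $\dim X_i^0=K$.

Give every $k$-subset of a $(2k+1)$-set the weight $p_k$. Each of these subsets is disjoint from $k+1$ others, and no three are pairwise disjoint. So this family has $I=f_k(p_k)=0$. By Lemma \ref{lem:shearer} and (A1), there is $h=(1-p_k-O(1/K))K^k$ such that generic admissible $Q_S\subseteq X_S^0$ of codimension $h$ satisfy
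\begin{equation}\label{eq:multilinear}
\sum_{S\subset V}Q_SX^0_{V\setminus S}=X_V^0\qquad\text{for all $(2k+1)$-subsets $V$ of $\{1,\dots,m\}$.}
\end{equation}
We have $M=\binom mkh\le n^{2k/(2k+1)}$. Put $s=\lfloor(n-M)/(mK)\rfloor$ and $M'=n-mKs$, and take $L_\beta=X$ for $\beta>M$. Then $R$ has $n$ variables.

Every monomial of degree $2k+1$ lies in $\mathfrak a$. If it has two auxiliary factors, or two factors from one block, this follows from (i). If it has one auxiliary factor and factors from $2k$ distinct blocks, it follows from (ii). If it has factors from $2k+1$ distinct blocks, it follows from (iii) and \eqref{eq:multilinear}.

Since $\mathfrak a$ is generated in degrees at most $k$, we get $R_{k+1}\mathfrak a_k=R_{2k+1}$. Lemmas \ref{lem:points} and \ref{lem:special} and Theorem \ref{thm:kernel} now give
\[
r_k^*(n)\ge\binom mkhs^k=\big(1-p_k-O(1/K)\big)\frac{(mKs)^k}{k!}.
\]
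As $mKs\ge n-M-mK=n(1-O(1/K))$, this is the required bound.

The algorithm was described in Section \ref{sec:system}. For uniqueness, note that the catalecticant $(\phi_{\alpha+\beta})_{|\alpha|,|\beta|\le k}$ has rank $r$ and kernel $F_\Z$. So $\phi$ has rank $r$, and the homogenizations of the elements of $F_\Z$ vanish on every decomposition of size $r$. When $\A$ has full column rank, $Q_\Z$ has no nontrivial common zero, so such a decomposition has no point at infinity. Its moments then solve \eqref{eq:system}, and by \eqref{eq:mult} its points are those of $\Z$.
\end{proof}

\section{Very efficient formats in order four}\label{sec:four}

For $\A^1$, a quadric may only be multiplied by cubics in $R_3^{(2)}$, so Lemma \ref{lem:shearer} no longer applies. We replace it by an explicit construction.

\subsection{A multilinear problem with restricted multipliers}

Fix a rational $u\in[u^*,0.58]$. In this subsection each block is $X_i=C_i\oplus D_i$, with $K$ variables in $C$ and $uK$ variables in $D$. Every number of variables prescribed within such a block, here and below, is $K$ times one of finitely many fixed elements of $\mathbb Q(u)$. We choose $K$ so that these numbers are integers. If $u$ has denominator $b$, this is possible with $K\le b^{O(1)}$.

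Put $\nu=(1+3u-2u^3)/(1+2u)$. For $j=1,2,3$, fix a subspace $V_j\subseteq X_j$ and a decomposition $X_j=L_j\oplus L_j'$ with
\[
\dim V_j=\nu K,\qquad\dim L_j=(1-u^2)K,\qquad\dim L_j'=(u+u^2)K .
\]
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:three}
There are admissible $Q_{ij}\subseteq X_iX_j$ $(1\le i<j\le3)$ of dimension $u^2K^2$ with the following properties. Put $P=X_1X_2X_3$ and $T=Q_{12}X_3+Q_{13}X_2+Q_{23}X_1$. Then, whenever $\{i,j,l\}=\{1,2,3\}$,
\begin{enumerate}[(a)]
\item $P^{(1)}=P^{(2)}+Q_{12}C_3+Q_{13}C_2+Q_{23}C_1$;
\item $P=T+V_j(X_iX_l)^{(1)}$;
\item $P=T+L_j(X_iX_l)^{(1)}+L_j'C_iC_l$.
\end{enumerate}
\end{lemma}

For five blocks we also use binomials. They move relations from monomials where these are in surplus to monomials where they are lacking.

\begin{proposition}\label{prop:five}
There are admissible $Q_{ij}\subseteq X_iX_j$ $(1\le i<j\le5)$ of dimension $u^2K^2$ such that
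\begin{equation}\label{eq:five}
\sum_{i<j}Q_{ij}\,\big(X_{\{1,\dots,5\}\setminus\{i,j\}}\big)^{(2)}=(X_1X_2X_3X_4X_5)^{(2)}.
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
\sigma=\frac{1+3u-3u^2-8u^3}{u(1+u)},\qquad\omega=\frac{11u^3+3u^2-3u-1}{u(1+3u)} .
\]
For $0.579\le u\le0.58$ we have $0.18<\sigma<0.2$ and $0.25<\omega<0.27$, so $\sigma+\sigma/u+\omega<1$. Direct expansion gives
\begin{gather}
\sigma(1+u)+\omega(1+3u)=3u^2=\sigma(1-u^2)+(1-\sigma)\nu,\label{eq:budget1}\\
4u^2-(2u+u^2-u\omega)=\frac{20u^3-5u-1}{1+3u}\ge0.\label{eq:budget2}
\end{gather}

\emph{Step 1: splitting the fifth block.} Split $X_5$ into four parts, each with a quarter of $C_5$ and a quarter of $D_5$, and support $Q_{j5}$ on the $j$th part. By symmetry it suffices to treat one part. So from now on $\dim C_5=K/4$, $\dim D_5=uK/4$ and $Q_{15}=Q_{25}=Q_{35}=0$, while $Q_{45}$ may still have dimension $u^2K^2$.

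\emph{Step 2: the space $Q_{45}$.} Write $X_4=X^+\oplus X^-$, where $X^\pm=C^\pm\oplus D^\pm$ contains half of $C_4$ and half of $D_4$. Among the variables of $C^\pm$ choose disjoint sets $\mathcal R_j^\pm,\mathcal S_j^\pm,\mathcal F_j^\pm$ for $j=1,2,3$, with
\[
|\mathcal R_j^\pm|=\frac{\sigma K}6,\qquad|\mathcal S_j^\pm|=\frac{\sigma K}{6u},\qquad|\mathcal F_j^\pm|=\frac{\omega K}6 .
\]
Let $\mathcal R,\mathcal S,\mathcal F$ be their unions over all $j$ and both signs. Below, $z,z'$ are variables of $X_4$, and $y,y'$ are variables of $X_5$. For each $j$ and each sign, there are equally many pairs $(z,y)$ with $z\in\mathcal S_j^\pm$, $y\in D_5$ and pairs $(z',y')$ with $z'\in\mathcal R_j^\mp$, $y'\in C_5$. Match them bijectively. Let $Q_{45}$ be spanned by
\begin{itemize}
\item the monomials $zy$ with $z\in D_4$;
\item the monomials $zy$ with $y\in D_5$, $z\in C_4$ and $z\notin\mathcal S\cup\mathcal F$;
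\item the binomials $zy-z'y'$ of the matched pairs.
\end{itemize}
Its dimension is $\big(u(1+u)+u(1-\omega)\big)K^2/4$, which is at most $u^2K^2$ by \eqref{eq:budget2}.

This space is admissible. Its annihilator has a basis consisting of coordinate functionals and of the functionals $z^*y^*+z'^*y'^*$ of the matched pairs. For a matched pair, $z^*y'^*$ is one of those coordinate functionals, since $z\in C_4$, $z\notin\mathcal R$ and $y'\in C_5$. Moreover,
\[
(z^*+tz'^*)(y'^*+ty^*)=z^*y'^*+t\,(z^*y^*+z'^*y'^*)+O(t^2).
\]
So the span of these products and the coordinate functionals converges to the annihilator as $t\to0$.

\emph{Step 3: two separate conditions.} Keep $Q_{45}$ fixed, and take $Q_{12},Q_{13},Q_{23}$ from Lemma \ref{lem:three}. For $j\le3$ we take $Q_{j4}=Q_j^+\oplus Q_j^-$, with $Q_j^\pm\subseteq X_jX^\pm$ admissible of dimension $u^2K^2/2$. Put
\[
G^\pm=X^\pm D_5\oplus X^\mp C_5,\qquad\text{so that}\qquad X_4X_5=G^+\oplus G^- .
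\]
Each generator of $Q_{45}$ lies in $G^+$ or in $G^-$. Hence \eqref{eq:five} breaks into one condition in $G^+P$ and one in $G^-P$. Both are open conditions on the $Q_j^\pm$, so we may meet them separately. By symmetry we treat $G^+P$.

Divide the variables of $C^-$ outside $\mathcal R$ into three equal sets $\mathcal N_1,\mathcal N_2,\mathcal N_3$. For $\{i,j,l\}=\{1,2,3\}$ put
\[
Q_j^+=\langle\mathcal S_j^+\rangle L_j'\oplus\langle\mathcal F_j^+\rangle X_j\oplus\langle\mathcal F_i^+\cup\mathcal F_l^+\rangle D_j,
\qquad
Q_j^-=\langle\mathcal R_j^-\rangle L_j\oplus\langle\mathcal N_j\rangle V_j .
\]
These spaces are admissible by (A2), and have dimension $u^2K^2/2$ by \eqref{eq:budget1}.

\emph{Step 4: verification.} Let $\Sigma$ be the left side of \eqref{eq:five}, and let $zy$ be a monomial of $G^+$. If both factors lie in $C$, then $\Sigma\supseteq zyT$, and we must show $\Sigma\supseteq zyP$. Otherwise it suffices to show $\Sigma\supseteq zyP^{(2)}$; when exactly one factor lies in $C$, this reduction uses Lemma \ref{lem:three}(a). There are four cases.
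\begin{itemize}
\item If $zy\in Q_{45}$, then $zy$ has a factor in $D$, and $\Sigma\supseteq zyP^{(2)}$.
\item If $z\in\mathcal F_j^+$ and $y\in D_5$, then $\Sigma\supseteq zy(X_jC_iC_l+D_iC_jC_l+D_lC_iC_j)=zyP^{(2)}$.
\item If $z\in\mathcal N_j$ and $y\in C_5$, then $\Sigma\supseteq zyV_j(X_iX_l)^{(1)}$. So $\Sigma\supseteq zyP$ by Lemma \ref{lem:three}(b).
\item The remaining monomials form matched pairs $zy$, $z'y'$ with $z\in\mathcal S_j^+$ and $z'\in\mathcal R_j^-$. Here $\Sigma$ contains $zyL_j'C_iC_l$ and $(zy-z'y')P^{(2)}$, and hence $z'y'L_j'C_iC_l$. It also contains $z'y'L_j(X_iX_l)^{(1)}$. By Lemma \ref{lem:three}(c) it contains $z'y'P$, and therefore also $zyP^{(2)}$.\qedhere
\end{itemize}
\end{proof}

\subsection{The first part of the conjecture}

Lemma \ref{lem:points} puts all products within a block into the ideal, which uses slightly more than the $\binom{d+1}2$ quadrics available. We make up for this with auxiliary variables in $D$, each of which needs fewer quadrics than its share.

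\begin{theorem}\label{thm:very}
There are constants $\kappa>0$ and $n_0$ such that $(n,r(n,c))$ is very efficient whenever $n\ge n_0$ and $1\le c\le t^*n-n^{1-\kappa}$. It is never very efficient when $c\ge t^*n$.
\end{theorem}

\begin{proof}
The last claim follows from \eqref{eq:necessary}. For the first, Theorem \ref{thm:alln} lets us assume $c>n/4$. Put $\varepsilon=n^{-\kappa}$. Since $d-u^*c=n-c/t^*\ge n^{1-\kappa}$, we have $d\ge(u^*+\varepsilon)c$.

Choose $u\in[u^*,u^*+\varepsilon/2]$ with denominator at most $\lceil2/\varepsilon\rceil$; for large $n$ we have $u\le0.58$. Let $\delta=1/2000$, so that
\begin{equation}\label{eq:delta}
\tfrac13+2\delta+\delta^2<0.579^2<u^2 .
\end{equation}
Take $K\le\varepsilon^{-O(1)}$ as above and divisible by $6000$, and put $m=\lceil8/(\delta\varepsilon)\rceil$.

\emph{The configuration.} We use the construction of Lemma \ref{lem:points}. Let $X_i^0=C_i^0\oplus D_i^0$, with summands of dimensions $K$ and $uK$, and let the $Q_{ij}$ be admissible of dimension $u^2K^2$. Thus $h=(1+2u)K^2$ and $M=\binom m2h$. Put
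\[
s=\Big\lfloor\frac{c-M}{mK}\Big\rfloor,\qquad c_1=mKs,\qquad\Delta=c-c_1,\qquad e=d-uc_1 .
\]
Then $M\le\Delta<M+mK=n^{O(\kappa)}$ and $e\ge\varepsilon c_1/2$. Split the variables of $D_i^0$ as $L_i^0\oplus H_i^0$ with $\dim H_i^0=\delta K$, and let $L=\bigoplus_iL_i^0\otimes\C^s$.

We use $\Delta+e$ auxiliary variables. The first $\Delta$ are placed in $C$, with $L_\beta=X$ for $M<\beta\le\Delta$. The last $e$ are placed in $D$, with $L_\beta=L$. In total there are $c$ variables in $C$ and $d$ in $D$.

\emph{The number of points.} The number $r$ in Lemma \ref{lem:points} and the target rank satisfy
\begin{align*}
r&\ge(1-\tfrac1m)(\tfrac12+u)c_1^2+e\big(1+(1+\delta)c_1\big),\\
r(n,c)&=(\tfrac12+u)c_1^2+e(1+c_1)+O(\Delta n).
\end{align*}
Therefore
\[
r-r(n,c)\ge\delta ec_1-2c_1^2/m-O(\Delta n)\ge\delta\varepsilon c_1^2/4-O(\Delta n).
\]
This is positive if $\kappa$ is small enough and $n$ is large.

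\emph{The spanning condition.} By (A1), Lemmas \ref{lem:points} and \ref{lem:special} and Theorem \ref{thm:kernel}, it remains to show that $R_3^{(2)}\mathfrak a_2=R_5^{(2)}$ for generic admissible $Q_{ij}$. Both sides are graded by the degrees in the blocks and in the auxiliary variables. We may therefore choose the $Q_{ij}$ separately for each multidegree. To cover a monomial, it is enough to select two factors whose product lies in $\mathfrak a_2$ and whose cofactor lies in $R_3^{(2)}$.

\begin{enumerate}[(1)]
\item \emph{Five distinct blocks.} Use Proposition \ref{prop:five}, tensored with $(\C^s)^{\otimes5}$.

\item \emph{Any other multidegree with no auxiliary variable from $D$.} Take $Q_{ij}=D_i^0D_j^0$. If the monomial has two factors in $D$, select them. Otherwise it has at least four factors in $C$, so every cofactor is allowed. It has two factors from one block, or two auxiliary factors, or one auxiliary factor and factors from four distinct blocks. In each case (i) or (ii) provides the pair.

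\item \emph{A multidegree containing an auxiliary variable $y\in D$.} Color the variables of each $C_i^0$ evenly with three colors. Let $Q_{ij}$ contain $H_i^0H_j^0+H_i^0C_j^0+C_i^0H_j^0$ and the monochromatic monomials of $C_i^0C_j^0$. This is possible by \eqref{eq:delta}.

Write the monomial as $y\mu$. If $\mu$ has a factor in $L$, or an auxiliary factor in $D$, select it together with $y$. Otherwise all factors of $\mu$ in $D$ come from the $H_i^0$. If there are two such factors, select them.

In the remaining case $\mu$ has at least three factors in $C$. If one of them is auxiliary, select it together with $y$. If none is, and $\mu$ has a factor in $D$, select that factor and any factor in $C$. Finally, if $\mu$ consists of four colored variables, select two of the same color.\qedhere
\end{enumerate}
\end{proof}

Our last result reduces Conjecture \ref{conj}(1), for each $c$, to a single value of $n$.

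\begin{proposition}\label{prop:nmono}
If $(n,r(n,c))$ is very efficient, then so is $(n+1,r(n+1,c))$.
\end{proposition}

\begin{proof}
Let $\Z$ be generic of size $r(n,c)$. Divide $x_1,\dots,x_c$ evenly into three classes. The quadratic monomials within the classes generate $C^4$. By \eqref{eq:necessary} and $(u^*)^2>1/3$, their number is
\[
\binom{c+1}2-\Big\lfloor\frac{c^2}3\Big\rfloor\le\frac{(c+2)^2}6<\binom{d+1}2 .
\]
Lemmas \ref{lem:monomial} and \ref{lem:special} give $R_2Q_\Z+R_3D=R_4$, that is, $C^2Q_\Z+R_3D=R_4$. Intersecting with $R_4^{(2)}$ yields
\begin{equation}\label{eq:four}
C^2Q_\Z+R_3^{(2)}D=R_4^{(2)} .
\end{equation}
Add a variable $y$, and let $\Z'=(\Z\times\{0\})\cup(\{0,e_1,\dots,e_c\}\times\{1\})$. Polynomials $y\ell$, with $\ell$ affine in $x_1,\dots,x_c$, vanish on the old points and take arbitrary values on the new ones. So $\Z'$ is independent of size $r(n+1,c)$, and each element of $Q_\Z$ is congruent modulo $y$ to an element of $Q_{\Z'}$. Also $Q_{\Z'}$ contains $y^2$ and $yD$.

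Hence $R[y]_3^{(2)}Q_{\Z'}$ contains all monomials of $R[y]_5^{(2)}$ divisible by $y^2$. By \eqref{eq:four} it then contains all those divisible by $y$. Consequently it also contains $R_3^{(2)}Q_\Z=R_5^{(2)}$. Apply Lemma \ref{lem:special} and Theorem \ref{thm:kernel}.
\end{proof}

\begin{remark}
For $c=1,\dots,9$, the least $n$ with $|E_1|\ge|Y|$ is $4,5,7,8,10,12,13,15,16$. Full column rank of $\A^1$ in these nine cases is reported in \cite[Table 3]{SLK}. Given those computations, Conjecture \ref{conj}(1) holds for every $n$ when $c\le9$.
\end{remark}

\section{Discussion and Future Work}

We have found the leading term of the threshold for $\A$ in every even order, and for $\A^1$ in order four. The exact thresholds remain open, since our degenerations lose lower order terms. Remark \ref{rem:small} suggests that $r_2^*(n)$ is always given by the least $q$ satisfying \eqref{eq:chi}. By Theorem \ref{thm:kernel}, this would imply the vanishing in degree five that Fr\"oberg's conjecture predicts for that number of quadrics.

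Our upper bound concerns the system \eqref{eq:system}. Algorithm 4 of \cite{SLK} can go on to substitute this system into the quadratic relations, and we have not analyzed that step. Theorems \ref{thm:threshold} and \ref{thm:very} require large $n$, so for moderate $n$ the usable guarantee is Theorem \ref{thm:alln}. Finally, a lower bound on the least singular value of $\A$ would be needed to treat noisy tensors.

\appendix
\section{Additional Proof for Section \ref{sec:four}}

\begin{proof}[Proof of Lemma \ref{lem:three}]
By (A1) the conditions may be met separately, and by symmetry we may take $j=1$. We write $U\ominus U'$ for a fixed complement of $U'$ in $U$. Dimensions of subspaces of a block are given in units of $K$, and those of the $Q_{ij}$ in units of $K^2$.

(a) Take $Q_{il}=D_iD_l$ for all three pairs.

(b) Since $1+u-\nu=2u^2(1+u)/(1+2u)$, we can split $X_1=V_1\oplus Y_2\oplus Y_3$ with $\dim Y_i=u^2(1+u)/(1+2u)$. For $i=2,3$ choose $U_i\subseteq X_i$ of dimension $(1+2u)/(1+u)$. Put $Q_{1i}=Y_iU_i$, which has dimension $u^2$. On the three summands take, respectively,
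\[
Q_{23}=D_2D_3,\qquad Q_{23}=(X_2\ominus U_2)X_3,\qquad Q_{23}=X_2(X_3\ominus U_3).
\]
Each has dimension $u^2=(1+u)^2-(1+2u)$. They are complements in $X_2X_3$ of $(X_2X_3)^{(1)}$, $U_2X_3$ and $X_2U_3$, which are the spaces already available on those summands.

(c) Split $X_1=L_1\oplus L_1'$, and support $Q_{12}$ and $Q_{13}$ on $L_1'$. On $L_1$ take $Q_{23}=D_2D_3$. On $L_1'$ we need
\[
L_1'X_2X_3=L_1'C_2C_3+Q_{12}X_3+Q_{13}X_2+L_1'Q_{23}.
\]
Choose $U\subseteq D_3$ of dimension $u/(1+u)$ and $L''\subseteq L_1'$ of dimension $u^2/(1+u)$. Both $L_1'U$ and $L''X_3$ have dimension $u^2$. Write $D_2=D'\oplus D''$ with
\[
\dim D'=\frac{u^3}{1+u+u^2},\qquad\dim D''=\frac{u(1+u)}{1+u+u^2},
\]
and put
\[
Q_{23}=C_2(D_3\ominus U)\oplus D'(X_3\ominus U),\qquad Q_{12}=(L_1'\ominus L'')D''.
\]
These are admissible by (A2), and their dimensions are
\[
\frac{u^2}{1+u}+\frac{u^3}{1+u}=u^2
\qquad\text{and}\qquad
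\frac{u(1+u+u^2)}{1+u}\cdot\frac{u(1+u)}{1+u+u^2}=u^2 .
\]
Now split $X_2=(C_2\oplus D')\oplus D''$. On the first summand, $L_1'C_2C_3$ and $L_1'Q_{23}$ together give $L_1'(C_2\oplus D')(X_3\ominus U)$, where we take $X_3\ominus U=C_3\oplus(D_3\ominus U)$. The choice $Q_{13}=L_1'U$ supplies the rest. On the second summand, $Q_{12}X_3=(L_1'\ominus L'')D''X_3$, and the choice $Q_{13}=L''X_3$ supplies the rest.
\end{proof}

\end{document}
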